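\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Short Proofs of the Risk Bounds for Estimating\\ Even Schatten Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

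\begin{document}
\maketitle

\begin{abstract}
Th\'epaut and Verzelen proved that the even Schatten norms $\|\bA\|_{2k}$ of a
$p\times q$ matrix observed in noise can be estimated at the minimax rate
$(pq)^{1/4}$. Their result rests on a variance bound for a Hermite polynomial
estimator, which they obtain, like its extension to sub-Gaussian noise, by a
long combinatorial analysis. We give short proofs of both theorems. The
estimator is the conditional expectation of a single trace, evaluated at the
data plus imaginary Gaussian noise. The Gaussian bound then follows from the
Poincar\'e and H\"older inequalities, and the sub-Gaussian bound from adding
the noise one row at a time. The dependence on $k$ improves in both cases. As a
consequence, we remove a factor $\log\log(q)$ from the known rate for the
nuclear norm under sub-Gaussian noise.
\end{abstract}

\section{Introduction}

Schatten norms summarize the spectrum of a matrix, and many notions of
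effective rank are built from their ratios. When the matrix is corrupted by
noise, its empirical singular values are inflated, and these norms have to be
estimated with some care. We work in the model
\begin{equation}\label{eq:model}
\bY=\bA+\bE\ ,
\end{equation}
where $\bA$ is an unknown real $p\times q$ matrix with $p\geq q$, and the
entries of $\bE$ are independent and identically distributed with mean zero and
variance one. Our target is $\|\bA\|_{2k}^{2k}=\tr[(\bA^T\bA)^k]$, for a
positive integer $k$.

Th\'epaut and Verzelen~\cite{TV} estimate this polynomial by a statistic $U_k$
made of Hermite polynomials. Their main upper bound, Theorem~3.3 in~\cite{TV},
controls the variance of $U_k$ under Gaussian noise. It yields the rate
$(pq)^{1/4}$ for $\|\bA\|_{2k}$, and it underlies their optimal estimators of
the nuclear norm and of the singular values. Their Theorem~6.3 bounds the risk
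of the same statistic under sub-Gaussian noise. (All references to~\cite{TV},
and all comparisons with it, concern the arXiv version.)

\subsection{Our Contribution}

We prove these two theorems in full, without using any result of~\cite{TV}.
The original proofs expand the squared error into a sum over pairs of closed
walks. In the Gaussian case, $\bA$ is first reduced to diagonal form and the
contributing pairs are counted through several families of partitions. In the
sub-Gaussian case, the argument goes through M\"obius inversion and an
inductive pruning of multigraphs.

We avoid this expansion. Let $\bG$ be an independent standard Gaussian matrix,
and set $\bW=(\bY+\ii\bG)^T(\bY+\ii\bG)$, with no complex conjugation. Then
$U_k=\E[\tr(\bW^k)\,|\,\bY]$, and by Jensen's inequality it is enough to study
$\tr(\bW^k)$. The gain comes from the fact that the entries of the new noise
$\bZ=\bE+\ii\bG$ have a \emph{centered square}. Hence $\bZ^T\bZ$ is centered
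and its operator norm is of order $\sqrt{pq}$, whereas that of $\bE^T\bE$ is of
order $p$. After this, plain norm inequalities give the right rates.

For Gaussian noise, we apply the Poincar\'e inequality once
(Theorem~\ref{thm:gauss}). For sub-Gaussian noise, we write the error as a sum
over the rows of martingale differences and of small remainders
(Theorem~\ref{thm:subgauss}). Both proofs use the same elementary bound on
$\bW$. The other ingredients are the textbook inequalities stated in the
appendix.

The resulting bounds are somewhat stronger than those of~\cite{TV}. In
particular, for sub-Gaussian noise and $k\leq\sqrt q$, the constant is
exponential in $k$ instead of being of the form $k^{ck}$. We do not revisit the
minimax lower bounds of~\cite{TV}, which are proved by separate arguments.

\subsection{Related Literature}

\paragraph{Estimation of spectral functionals.} The closest work is~\cite{TV},
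and we know of no other proof of the two theorems. The estimator $U_k$ is
theirs. We also borrow from them the projection of the noise onto the range of
$\bA$, which they use for plug-in estimators, and the way the two corollaries
below are deduced from the risk bound. Hermite polynomials and polynomial
approximation were combined by Cai and Low~\cite{CL} in the Gaussian sequence
model. Trace functionals of a covariance matrix are estimated from an i.i.d.\
sample in~\cite{KV,K}.

\paragraph{Imaginary noise.} The formula $H_n(y)=\E[(y+\ii\gamma)^n]$, with
$\gamma$ standard normal, is classical. Removing a bias by adding imaginary
Gaussian noise is a known device in measurement error models; see
Stefanski~\cite{S} and Novick and Stefanski~\cite{NS}. Here we use it as a way
to bound a risk in high dimension.

\paragraph{Traces of random matrices.} The Poincar\'e inequality is a standard
tool for the variance of a trace~\cite{PS}. So are martingale decompositions
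along the rows, together with the concentration of quadratic forms~\cite{BS}.
Our telescoping sum is an instance of Lindeberg's replacement method (see
e.g.~\cite{C}), in which the complex noise is compared with zero.

\subsection{Notation}

The letter $c$ stands for a positive numerical constant whose value can change
at each occurrence. In particular, $c^k$ absorbs fixed powers of $k$. For a real
or complex matrix, $\|\bB\|_s$ is the $l_s$ norm of its singular values, so that
$\|\bB\|_2$ is the Frobenius norm and $\|\bB\|_\infty$ the operator norm. The
transpose $\bB^T$ never involves conjugation. We write $|u|_2$ for the Euclidean
norm of a vector and $\|\xi\|_{L^r}=(\E|\xi|^r)^{1/r}$ for a random variable.
The noise is always assumed to be sub-Gaussian, with
\[
\kappa=\|\bE_{11}\|_{\psi_2}=\inf\big\{t>0:\ \E[\exp(\bE_{11}^2/t^2)]\leq 2\big\}<\infty\ .
\]
Since the variance is one, $\kappa\geq 1$. For Gaussian noise,
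$\kappa=\sqrt{8/3}$. Finally, we set
\[
\bar p=p+k^2\ ,\qquad \bar q=q+k^2\ ,\qquad \rho=\sqrt{\bar p\,\bar q}\ .
\]
Note that $\bar q\leq\rho$, and that $\rho\leq 2\sqrt{pq}$ when $k\leq\sqrt q$.
For every $k$, we have
\begin{equation}\label{eq:rho}
\rho^2\leq 4\max(pq,\ pk^2,\ k^4)\leq 4k^4pq\ .
\end{equation}

Section~\ref{sec:gauss} deals with Gaussian noise and
Section~\ref{sec:subgauss} with general noise. A few comments follow in
Section~\ref{sec:discussion}. The proofs are in Sections~\ref{sec:proofs}
and~\ref{sec:proofs_sub}.

\section{Estimation of even norms under Gaussian noise}\label{sec:gauss}

We first recall the estimator of~\cite{TV}. For a complex $p\times q$ matrix
$\bX$, define
\begin{equation}\label{eq:f}
f(\bX)=\tr[(\bX^T\bX)^k]
=\sum_{i\in[p]^k}\sum_{j\in[q]^k}\prod_{t=1}^k\bX_{i_tj_t}\bX_{i_tj_{t+1}}
=\sum_{i,j}\prod_{r,s}\bX_{rs}^{N_{rs}(i,j)}\ ,
\end{equation}
where $j_{k+1}=j_1$ and $N_{rs}(i,j)$ is the multiplicity of $\bX_{rs}$ in the
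monomial indexed by $(i,j)$. Thus $f(\bA)=\|\bA\|_{2k}^{2k}$. With $\phi$ the
standard normal density and $H_n=(-1)^n\phi^{(n)}/\phi$ the Hermite polynomials,
the estimator is
\begin{equation}\label{eq:U}
U_k=\sum_{i,j}\prod_{r,s}H_{N_{rs}(i,j)}(\bY_{rs})\ .
\end{equation}

Let $\bG$ be a $p\times q$ matrix with independent standard normal entries,
independent of $\bE$. From now on,
\[
\bZ=\bE+\ii\bG\ ,\qquad \bX=\bA+\bZ\ ,\qquad \bW=\bX^T\bX\ .
\]
The matrix $\bW$ is complex and symmetric, but not Hermitian in general. The
entries of $\bZ$ are independent and satisfy
\begin{equation}\label{eq:centered}
\E[\bZ_{rs}]=\E[\bZ_{rs}^2]=0\ .
\end{equation}

\begin{prp}\label{prp:rep}
Whatever the noise distribution, $U_k=\E[f(\bX)\,|\,\bY]$. Consequently,
\begin{equation}\label{eq:jensen}
\E\big[(U_k-\|\bA\|_{2k}^{2k})^2\big]\leq\E\big[|f(\bX)-f(\bA)|^2\big]\ .
\end{equation}
If the noise is Gaussian, then $\E[U_k]=\E[f(\bX)]=f(\bA)$.
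\end{prp}

Our two theorems are proved by bounding the right-hand side
of~\eqref{eq:jensen}.

\begin{thm}\label{thm:gauss}
Assume that the noise is Gaussian. For all $k\geq2$, all $p\geq q$ and all $\bA$,
\begin{equation}\label{eq:gauss}
\Var(U_k)\leq c^k\Big[\rho^{2k}+p\|\bA\|_{4k-4}^{4k-4}+\|\bA\|_{4k-2}^{4k-2}\Big]\ .
\end{equation}
In particular, by~\eqref{eq:rho},
\[
\Var(U_k)\leq c^k\Big[(pq)^k+p\|\bA\|_{4k-4}^{4k-4}+\|\bA\|_{4k-2}^{4k-2}+p^kk^{2k}+k^{4k}\Big]\ .
\]
\end{thm}

Theorem~3.3 of~\cite{TV} is the last inequality with the larger terms
$p^kk^{3k}+k^{6k}$ in place of $p^kk^{2k}+k^{4k}$.

\section{Extension to general noise distributions}\label{sec:subgauss}

For non-Gaussian noise, $U_k$ is biased in general, since the moments of
$\bZ_{rs}$ of order three and more need not vanish. The two
identities~\eqref{eq:centered} are nevertheless sufficient.

\begin{thm}\label{thm:subgauss}
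For all $k\geq1$, all $p\geq q$ and all $\bA$,
\begin{equation}\label{eq:subgauss}
\E\big[(U_k-\|\bA\|_{2k}^{2k})^2\big]\leq(c\kappa^4)^k\,\big(\|\bA\|_2^2+pq\big)\big(\|\bA\|_\infty^2+\rho\big)^{2k-2}\ .
\end{equation}
In particular,
\begin{equation}\label{eq:subgauss2}
\E\big[(U_k-\|\bA\|_{2k}^{2k})^2\big]\leq(c\kappa k)^{4k}\Big[(pq)^k+pq\|\bA\|_\infty^{4k-4}+q\|\bA\|_\infty^{4k-2}\Big]\ .
\end{equation}
\end{thm}

Inequality~\eqref{eq:subgauss2} is Theorem~6.3 of~\cite{TV}, with the value $4$
for the unspecified constant in the exponent. Taking roots gives the rate for
the norm itself.

\begin{cor}\label{cor:norm}
For all $k\geq 1$ and all $\bA$,
\[
\E\Big[\big|(U_k)_+^{1/(2k)}-\|\bA\|_{2k}\big|\Big]\leq(c\kappa^2)^k\Big[(pq)^{1/4}+p^{1/4}k^{1/2}+k\Big]\ .
\]
\end{cor}

This contains Corollaries~3.4 and~6.4 of~\cite{TV}. The dependence on $k$
matters for polynomial approximation, where $k$ grows with $q$. For the nuclear
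norm under sub-Gaussian noise, the rate given in Section~6 of~\cite{TV} exceeds
the Gaussian rate by a factor $\log\log(q)$. With~\eqref{eq:subgauss}, this
factor disappears.

\begin{cor}\label{cor:nuclear}
Let $q\geq2$ and $M\geq1$. There is an estimator $\widehat T$, depending on $M$
and $\kappa$, such that, whenever $\|\bA\|_\infty\leq M(pq)^{1/4}$,
\[
\E\big[|\widehat T-\|\bA\|_1|\big]\leq c\log(2\kappa)\,M\frac{q}{\log(q)}(pq)^{1/4}\ .
\]
\end{cor}

\section{Discussion}\label{sec:discussion}

\paragraph{A randomized estimator.} As the proofs bound the right-hand side
of~\eqref{eq:jensen}, all the results remain true when $U_k$ is replaced by the
real part of $\tr(\bW^k)$, computed from a single draw of $\bG$. By repeated
squaring, this takes $O(pq^2+q^3\log(2k))$ arithmetic operations, and no
correction coefficient is needed.

\paragraph{Comparison of the two theorems.} Theorem~\ref{thm:subgauss} applies
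to Gaussian noise, but it does not contain Theorem~\ref{thm:gauss}. Indeed, the
term $\|\bA\|_2^2\|\bA\|_\infty^{4k-4}$ can be much larger than
$\|\bA\|_{4k-2}^{4k-2}$. This is why we give two proofs. We have not established
the finer form~\eqref{eq:gauss} for general noise.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prp:rep}}

Let $\gamma$ be standard normal. For real $y$ and $t$,
\[
\sum_{n\geq0}H_n(y)\frac{t^n}{n!}=\frac{\phi(y-t)}{\phi(y)}=e^{ty-t^2/2}=\E\big[e^{t(y+\ii\gamma)}\big]\ ,
\]
so that $H_n(y)=\E[(y+\ii\gamma)^n]$. Since $\bX=\bY+\ii\bG$ and the entries of
$\bG$ are independent, integrating~\eqref{eq:f} over $\bG$ gives~\eqref{eq:U}.
Then~\eqref{eq:jensen} is Jensen's inequality. If the noise is Gaussian, the law
of $\bZ_{rs}$ is invariant by rotation of the complex plane. Hence
$\E[\bZ_{rs}^n]=0$ and $\E[\bX_{rs}^n]=\bA_{rs}^n$ for all $n\geq1$, and
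$\E[f(\bX)]=f(\bA)$ by independence. \qed

\subsection{The complex Gram matrix}

The next lemma holds for any sub-Gaussian noise.

\begin{lem}\label{lem:gram}
There is a random variable $\Delta\geq0$ such that
\begin{equation}\label{eq:gram}
\|\bW\|_s\leq2\|\bA\|_{2s}^2+q^{1/s}\Delta\qquad\text{for all }s\in[1,\infty]\ ,
\end{equation}
and $\|\Delta\|_{L^{4k}}\leq c\kappa^2\rho$. Moreover,
$\big\|\,\|\bZ\|_\infty^2\big\|_{L^{4k}}\leq c\kappa^2\bar p$.
\end{lem}

\begin{proof}
Let $\bO$ be a real $p\times q$ matrix with orthonormal columns whose span
contains the range of $\bA$. Then $\bA^T\bZ=(\bA^T\bO)(\bO^T\bZ)$, where
$\bO^T\bZ$ is only of size $q\times q$. By H\"older's inequality
(Lemma~\ref{lem:holder}),
\[
2\|\bA^T\bZ\|_s\leq2\|\bA\|_{2s}\|\bO^T\bZ\|_{2s}\leq\|\bA\|_{2s}^2+q^{1/s}\|\bO^T\bZ\|_\infty^2\ .
\]
Since $\bW=\bA^T\bA+\bA^T\bZ+(\bA^T\bZ)^T+\bZ^T\bZ$, we get~\eqref{eq:gram} with
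$\Delta=\|\bO^T\bZ\|_\infty^2+\|\bZ^T\bZ\|_\infty$.

Fix real unit vectors $u$ and $v$ of the appropriate dimensions. Both
$u^T\bO^T\bZ v$ and $u^T\bZ v$ are linear forms in the entries of $\bZ$, with
coefficient vectors of norm one. Besides, $u^T\bZ^T\bZ v$ is a quadratic form
whose matrix $\bI_p\otimes uv^T$ has Frobenius norm $\sqrt p$ and operator norm
one. By Lemma~\ref{lem:forms}, their $L^r$ norms are at most $c\kappa\sqrt r$
for the first two and $c\kappa^2(\sqrt{pr}+r)$ for the third. Apply the net
bound of Lemma~\ref{lem:net} with $r=8\bar q$ to the $q\times q$ matrices, and
with $r=8\bar p$ to $\bZ$. As both values are at least $8k$, the $L^{8k}$ norms
of $\|\bO^T\bZ\|_\infty$, $\|\bZ^T\bZ\|_\infty$ and $\|\bZ\|_\infty$ are
respectively at most $c\kappa\sqrt{\bar q}$, $c\kappa^2\rho$ and
$c\kappa\sqrt{\bar p}$. Since $\bar q\leq\rho$, the lemma is proved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

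Since $\bW$ is symmetric, the matrix of partial derivatives of the polynomial
$f$ at $\bX$ is $2k\bX\bW^{k-1}$. Hence the gradient of $f(\bA+\bE+\ii\bG)$ with
respect to $(\bE,\bG)$ is $2k(\bX\bW^{k-1},\ii\bX\bW^{k-1})$.
Proposition~\ref{prp:rep} and the Poincar\'e inequality
(Lemma~\ref{lem:poincare}) give
\begin{equation}\label{eq:poincare}
\Var(U_k)\leq8k^2\E\big[\|\bX\bW^{k-1}\|_2^2\big]
\leq16k^2\E\big[\|\bA\bW^{k-1}\|_2^2+\|\bZ\bW^{k-1}\|_2^2\big]\ .
\end{equation}
We bound the two terms by H\"older's inequality, noting for the first one that
$\frac1{4k-2}+\frac{k-1}{2k-1}=\frac12$. Using~\eqref{eq:gram} and
$(2x+y)^n\leq3^n(x^n+y^n)$, we obtain
\begin{align*}
\|\bA\bW^{k-1}\|_2^2&\leq\|\bA\|_{4k-2}^2\|\bW\|_{2k-1}^{2k-2}
\leq\big(2\|\bA\|_{4k-2}^2+q^{\frac1{2k-1}}\Delta\big)^{2k-1}
\leq9^k\big(\|\bA\|_{4k-2}^{4k-2}+q\Delta^{2k-1}\big)\ ,\\
\|\bZ\bW^{k-1}\|_2^2&\leq\|\bZ\|_\infty^2\|\bW\|_{2k-2}^{2k-2}
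\leq9^k\|\bZ\|_\infty^2\big(\|\bA\|_{4k-4}^{4k-4}+q\Delta^{2k-2}\big)\ .
\end{align*}
Each term is a product of at most $2k-1$ random factors, whose $L^{4k}$ norms
are bounded in Lemma~\ref{lem:gram}. Taking expectations
in~\eqref{eq:poincare} therefore leads to
\[
\Var(U_k)\leq c^k\Big[\|\bA\|_{4k-2}^{4k-2}+q\rho^{2k-1}+\bar p\,\|\bA\|_{4k-4}^{4k-4}+q\bar p\,\rho^{2k-2}\Big]\ .
\]
Since $q\leq\rho$, $q\bar p\leq\rho^2$ and $\bar p\leq2k^2p$, this
is~\eqref{eq:gauss}. \qed

\section{Proofs for sub-Gaussian noise}\label{sec:proofs_sub}

Throughout this section, set $\nu^2=\|\bA\|_2^2+pq$ and
$\Lambda=\|\bA\|_\infty^2+\rho$. We have
\begin{equation}\label{eq:nu}
\nu^2\leq q\|\bA\|_\infty^2+pq\leq\rho\Lambda\leq\Lambda^2\ .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:subgauss}}

In view of~\eqref{eq:jensen}, the bound~\eqref{eq:subgauss} follows from
\begin{equation}\label{eq:goal}
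\|f(\bX)-f(\bA)\|_{L^2}\leq(c\kappa^2)^k\,\nu\Lambda^{k-1}\ .
\end{equation}

\medskip\noindent{\bf Step 1: adding the noise row by row.}
Write $a_l$, $z_l$ and $x_l=a_l+z_l$ for the $l$-th rows of $\bA$, $\bZ$ and
$\bX$, seen as column vectors, and $\E_l$ for the conditional expectation given
$z_1,\ldots,z_l$. By~\eqref{eq:centered}, $\E[x_lx_l^T]=a_la_l^T$, so that
\[
\bW_l:=\E_l[\bW]=\sum_{j\leq l}x_jx_j^T+\sum_{j>l}a_ja_j^T\ .
\]
In particular, $\bW_0=\bA^T\bA$ and $\bW_p=\bW$. The symmetric matrix
$\bV_l=\bW_{l-1}-a_la_l^T$ only depends on $z_1,\ldots,z_{l-1}$, and
\[
f(\bX)-f(\bA)=\sum_{l=1}^pD_l\ ,\qquad
D_l=\tr\big[(\bV_l+x_lx_l^T)^k\big]-\tr\big[(\bV_l+a_la_l^T)^k\big]\ .
\]

\medskip\noindent{\bf Step 2: one increment.}
Fix $l$ and drop it from the notation for $\bV$, $a$, $z$ and $x$. Expand
$(\bV+xx^T)^k$, and let $S\subset[k]$ be the set of positions where the factor
$xx^T$ is chosen. For $m\in S$, let $d(m)$ be the number of factors $\bV$
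between position $m$ and the next element of $S$ in cyclic order. By cyclicity
of the trace,
\[
\tr\big[(\bV+xx^T)^k\big]=\tr[\bV^k]+\sum_{S\neq\emptyset}\ \prod_{m\in S}x^T\bV^{d(m)}x\ ,
\qquad\text{with }\sum_{m\in S}\big(d(m)+1\big)=k\ .
\]
Decompose $x^T\bV^dx=\alpha_d+\xi_d$, where $\alpha_d=a^T\bV^da$ and
$\xi_d=2a^T\bV^dz+z^T\bV^dz$. Subtracting the same identity for $x=a$ gives
\begin{equation}\label{eq:increment}
D_l=\sum_{\emptyset\neq T\subset S\subset[k]}\ \prod_{m\in T}\xi_{d(m)}\prod_{m\in S\setminus T}\alpha_{d(m)}\ ,
\end{equation}
a sum of fewer than $3^k$ terms. Write $D_l=M_l+R_l$, where $M_l$ gathers the
terms with $|T|=1$ and $R_l$ those with $|T|\geq2$. If $k=1$, then $R_l=0$ and
the bounds on $R_l$ below are not needed.

Condition on $z_1,\ldots,z_{l-1}$, so that $\bV$ and the $\alpha_d$ are fixed.
By~\eqref{eq:centered}, each $\xi_d$ is centered, and therefore
$\E_{l-1}[M_l]=0$. Since $\|\bV^d\|_2\leq\sqrt q\,\|\bV\|_\infty^d$,
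Lemma~\ref{lem:forms} yields
\[
\big(\E_{l-1}|\xi_d|^{2k}\big)^{1/(2k)}\leq\tau_l\|\bV\|_\infty^d\ ,
\qquad\text{where }\tau_l=c_0\kappa^2k\big(|a_l|_2+\sqrt q\big)
\]
and $c_0$ is a numerical constant. Put
$\lambda_l=\|\bV_l\|_\infty+\|\bA\|_\infty^2+\tau_l$. As
$|a_l|_2\leq\|\bA\|_\infty$, we have $|\alpha_d|\leq\lambda_l^{d+1}$. By
H\"older's inequality, a term of~\eqref{eq:increment} with $|T|=t$ has
conditional $L^2$ norm at most
\[
\prod_{m\in T}\tau_l\lambda_l^{d(m)}\prod_{m\in S\setminus T}\lambda_l^{d(m)+1}=\tau_l^t\lambda_l^{k-t}\ .
\]
Since $\tau_l\leq\lambda_l$, it follows that
\begin{equation}\label{eq:MR}
\E_{l-1}|M_l|^2\leq9^k\tau_l^2\lambda_l^{2k-2}\ ,\qquad
\E_{l-1}|R_l|^2\leq9^k\tau_l^4\lambda_l^{2k-4}\ .
\end{equation}

\medskip\noindent{\bf Step 3: summing the increments.}
By convexity, $\|\bV_l\|_\infty\leq\E_{l-1}\|\bW\|_\infty+\|\bA\|_\infty^2$.
Also, $\tau_l\leq c\kappa^2(\|\bA\|_\infty^2+k^2+q)\leq c\kappa^2\Lambda$.
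Lemma~\ref{lem:gram} with $s=\infty$ then gives the first of the two bounds
\[
\|\lambda_l\|_{L^{2k}}\leq c\kappa^2\Lambda\ ,\qquad
\sum_{l=1}^p\tau_l^2\leq c\kappa^4k^2\nu^2\ ,
\]
and the second comes from $\sum_l|a_l|_2^2=\|\bA\|_2^2$. The $M_l$ are
martingale differences, hence orthogonal in $L^2$. For the $R_l$, we simply use
the triangle inequality. From~\eqref{eq:MR}, we get
\begin{align*}
\Big\|\sum_lM_l\Big\|_{L^2}&\leq3^k\Big(\sum_l\tau_l^2\Big)^{1/2}(c\kappa^2\Lambda)^{k-1}\leq(c\kappa^2)^k\,\nu\Lambda^{k-1}\ ,\\
\Big\|\sum_lR_l\Big\|_{L^2}&\leq3^k\Big(\sum_l\tau_l^2\Big)(c\kappa^2\Lambda)^{k-2}\leq(c\kappa^2)^k\,\nu^2\Lambda^{k-2}\ .
\end{align*}
Since $\nu\leq\Lambda$ by~\eqref{eq:nu}, this proves~\eqref{eq:goal}, and
thus~\eqref{eq:subgauss}.

It remains to deduce~\eqref{eq:subgauss2}. If $\|\bA\|_\infty^2\geq\rho$, then
$\nu^2\Lambda^{2k-2}\leq4^k(q\|\bA\|_\infty^2+pq)\|\bA\|_\infty^{4k-4}$.
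Otherwise, \eqref{eq:nu} and~\eqref{eq:rho} give
$\nu^2\Lambda^{2k-2}\leq(2\rho)^{2k}\leq(2k)^{4k}(pq)^k$. \qed

\subsection{Proofs of Corollaries~\ref{cor:norm} and~\ref{cor:nuclear}}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
Let $x=(U_k)_+^{1/(2k)}$ and $y=\|\bA\|_{2k}\geq\|\bA\|_\infty$.
By~\eqref{eq:subgauss} and~\eqref{eq:nu},
\[
\E|x^{2k}-y^{2k}|\leq\E|U_k-y^{2k}|\leq(c\kappa^2)^k\sqrt\rho\,(y^2+\rho)^{k-1/2}\ .
\]
If $y^2\geq\rho$, use $|x-y|\leq|x^{2k}-y^{2k}|/y^{2k-1}$. If $y^2<\rho$, use
$|x-y|\leq|x^{2k}-y^{2k}|^{1/(2k)}$ and Jensen's inequality. In both cases,
$\E|x-y|\leq(c\kappa^2)^k\sqrt\rho$, and we conclude with~\eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nuclear}]
For every integer $K\geq0$, the truncated Chebyshev expansion of $|x|$ is a
polynomial $\sum_{k=0}^K\beta_kx^{2k}$ that lies within $2/(\pi(2K+1))$ of $|x|$
on $[-1,1]$ and satisfies $|\beta_k|\leq8^K$; see Lemma~2 in~\cite{CL}. With
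$b=M(pq)^{1/4}$, define
\[
\widehat T=b\Big[q\beta_0+\sum_{k=1}^K\beta_kb^{-2k}U_k\Big]\ .
\]
For $k\leq\sqrt q$, we have $\nu\leq\Lambda\leq3b^2$, so
that~\eqref{eq:subgauss} gives
$\E|U_k-\|\bA\|_{2k}^{2k}|\leq(c\kappa^2)^kb^{2k}$. Hence, for $K\leq\sqrt q$
and some numerical constant $c_1\geq e$,
\[
\E\big[|\widehat T-\|\bA\|_1|\big]\leq b\Big[\frac{2q}{\pi(2K+1)}+(c_1\kappa^2)^K\Big]\ .
\]
The choice $K=\lfloor\log(q)/(2\log(c_1\kappa^2))\rfloor$ ensures that
$K\leq\sqrt q$ and $(c_1\kappa^2)^K\leq\sqrt q$, and gives the result.
\end{proof}

\appendix
\section{Technical inequalities}

The first two lemmas can be found in Section~IV.2 of~\cite{B} and in
Theorem~3.20 of~\cite{BLM}, respectively. In the second one, the complex case
follows by adding the inequalities for the real and imaginary parts.

\begin{lem}[H\"older]\label{lem:holder}
If $r,s,t\in[1,\infty]$ satisfy $1/r=1/s+1/t$, then
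$\|\bB\bC\|_r\leq\|\bB\|_s\|\bC\|_t$ for all complex matrices of compatible
sizes.
\end{lem}

\begin{lem}[Poincar\'e]\label{lem:poincare}
If $w$ is a standard Gaussian vector and $F$ is a polynomial with complex
coefficients, then $\E|F(w)-\E F(w)|^2\leq\E|\nabla F(w)|_2^2$.
\end{lem}

The last two lemmas are standard for real variables. We check the form that we
use.

\begin{lem}[Hoeffding and Hanson--Wright]\label{lem:forms}
Let $z\in\mathbb C^n$ have independent coordinates distributed as $\bZ_{11}$.
For any fixed complex vector $b$, any fixed complex matrix $\bB$ and any
$r\geq1$,
\[
\|b^Tz\|_{L^r}\leq c\kappa\sqrt r\,|b|_2\ ,\qquad
\|z^T\bB z\|_{L^r}\leq c\kappa^2\big(\sqrt r\,\|\bB\|_2+r\|\bB\|_\infty\big)\ .
\]
\end{lem}

\begin{proof}
Write $z=\bJ w$ with $\bJ=(\bI_n,\ii\bI_n)$. The vector $w\in\mathbb R^{2n}$ has
independent centered coordinates with $\psi_2$ norms at most $2\kappa$. For a
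real vector $h$, a real matrix $\bC$ and $t>0$, Theorems~2.6.3 and~6.2.1
of~\cite{V} state that
\begin{align*}
\P\big[|h^Tw|\geq t\big]&\leq2\exp\Big(-\frac{ct^2}{\kappa^2|h|_2^2}\Big)\ ,\\
\P\big[|w^T\bC w-\E[w^T\bC w]|\geq t\big]&\leq2\exp\Big(-c\min\Big(\frac{t^2}{\kappa^4\|\bC\|_2^2},\frac{t}{\kappa^2\|\bC\|_\infty}\Big)\Big)\ .
\end{align*}
Apply these bounds to the real and imaginary parts of $\bJ^Tb$ and
$\bJ^T\bB\bJ$, and integrate the tails. It suffices to note that
$\|\bJ\|_\infty=\sqrt2$, and that $\E[z^T\bB z]=0$ by~\eqref{eq:centered}.
\end{proof}

\begin{lem}[Nets]\label{lem:net}
Let $\bB$ be a complex random $m\times n$ matrix and let $r\geq\max(m,n)$. Then
\[
\big\|\,\|\bB\|_\infty\big\|_{L^r}\leq c\,\sup_{u,v}\|u^T\bB v\|_{L^r}\ ,
\]
where $u$ and $v$ range over real unit vectors.
\end{lem}

\begin{proof}
The two unit spheres have $1/4$-nets with at most $9^m$ and $9^n$ points
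(Corollary~4.2.13 in~\cite{V}). For a real matrix $\bC$, approximating the top
singular vectors shows that
$\|\bC\|_\infty\leq\max|u^T\bC v|+\|\bC\|_\infty/2$, where the maximum is over
the nets. Applied to the real and imaginary parts of $\bB$, this gives
$\|\bB\|_\infty\leq4\max|u^T\bB v|$. Hence
$\E\|\bB\|_\infty^r\leq4^r9^{m+n}\sup_{u,v}\E|u^T\bB v|^r$, and
$9^{m+n}\leq81^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Z.~Bai and J.~W. Silverstein.
\emph{Spectral Analysis of Large Dimensional Random Matrices}. Second edition,
Springer, 2010.

\bibitem{B} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{CL} T.~T. Cai and M.~G. Low. Testing composite hypotheses, Hermite
polynomials and optimal estimation of a nonsmooth functional.
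\emph{Ann. Statist.}, 39:1012--1041, 2011.

\bibitem{C} S.~Chatterjee. A generalization of the Lindeberg principle.
\emph{Ann. Probab.}, 34:2061--2076, 2006.

\bibitem{K} V.~Koltchinskii. Estimation of trace functionals and spectral
measures of covariance operators in Gaussian models. arXiv:2402.11321, 2024.

\bibitem{KV} W.~Kong and G.~Valiant. Spectrum estimation from samples.
\emph{Ann. Statist.}, 45:2218--2247, 2017.

\bibitem{NS} S.~J. Novick and L.~A. Stefanski. Corrected score estimation via
complex variable simulation extrapolation. \emph{J. Amer. Statist. Assoc.},
97:472--481, 2002.

\bibitem{PS} L.~Pastur and M.~Shcherbina.
\emph{Eigenvalue Distribution of Large Random Matrices}. American Mathematical
Society, 2011.

\bibitem{S} L.~A. Stefanski. Unbiased estimation of a nonlinear function of a
normal mean with application to measurement error models.
\emph{Comm. Statist. Theory Methods}, 18:4335--4358, 1989.

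\bibitem{TV} S.~Th\'epaut and N.~Verzelen. Optimal estimation of Schatten norms
of a rectangular matrix. \emph{Ann. Statist.}, 52:1334--1359, 2024.
arXiv:2111.13551.

\bibitem{V} R.~Vershynin. \emph{High-Dimensional Probability}. First edition,
Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
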